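\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\hM}{\widehat M}

\title{Rankin--Cohen brackets and free fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the relations among modular forms of weight at least two in the Rankin--Cohen deformation. For every Fuchsian group of finite covolume with a cusp, linearly independent forms satisfy no polynomial relation and no rational relation: they generate the free skew field of Amitsur and Cohn. The same holds for all the Cohen--Manin--Zagier products, outside an explicit finite set of weights. The proof realizes modular forms as infinite matrices of algebraic functions. A Galois conjugation changes such a matrix by finite rank, and the leading term of the change is the Eichler integral of the form. It follows that no division ring generated by an algebra of finite Gelfand--Kirillov dimension contains two independent deformed forms of weight at least two. By contrast, we show that the completed algebra of level one has two generators and one polynomial relation.
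\end{abstract}

\section{Introduction}

The bilinear differential operators $[\ ,\ ]_n$ of Rankin \cite{ran} and H.~Cohen \cite{coh} send modular forms of weights $k$ and $l$ to a form of weight $k+l+2n$. Their sum
\[
f\star g=\sum_{n\ge0}[f,g]_n
\]
is an associative product, as observed by Eholzer and Zagier \cite{zag}. Cohen, Manin and Zagier \cite{cmz} placed it in a one-parameter family of products coming from automorphic pseudodifferential operators. Connes and Moscovici \cite{cm} extended it to modular Hecke algebras, and then to all projective actions of their Hopf algebra $\mathcal H_1$. Bieliavsky, Tang and Yao \cite{bty} identified it with the Moyal product and rebuilt it by Fedosov's method. Tang and Yao \cite{ty} later removed the projectivity hypothesis from the existence theorem.

These constructions are formal, and \cite{bty} asks whether the deformation can be made strict. For $C^*$-algebras with an action of the $ax+b$ group there is a strict theory \cite{bg}. For holomorphic modular forms the question has a natural algebraic version. The ring of modular forms is the coordinate ring of a surface. Do the deformed forms generate a noncommutative surface, in the way that two linear functions generate the Weyl algebra under the Moyal product? To decide this one has to know which relations they satisfy. The closest result known to us is due to Yao \cite{yao}: when the ring of modular forms is factorial, a $\star$-product of two forms determines its factors up to a scalar. Dumas and Martin \cite{dm} describe the surrounding algebras of formal series.

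Our main result, Theorem \ref{main}, answers the question for any number of factors, with inverses allowed.

\medskip
\noindent{\em Let $\Gamma$ be a Fuchsian group of finite covolume with a cusp. Under the product $\star$, linearly independent holomorphic modular forms on $\Gamma$ of weights at least two generate the free skew field.}
\medskip

For example, the commutative identities $E_4^2=E_8$ and $E_4^3-E_6^2=1728\Delta$ are not deformed into identities of any finite length. The five forms $E_4,E_6,E_8,\Delta,E_{12}$ behave under $\star$ exactly like five noncommuting indeterminates. So the algebraic version of strictness fails in the strongest possible way (Corollary \ref{nogo}). We also identify the algebra generated by these forms and the Hecke symmetries in the Connes--Moscovici deformation (Corollary \ref{hecke}), and we extend the theorem to the family of \cite{cmz} (Theorem \ref{kappa}). The last section shows that the bound on the weight is sharp, and that a finite presentation reappears if the generators are allowed to be infinite series of modular forms.

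The quotient field of the Weyl algebra contains free algebras \cite{ml}, but it contains no free field \cite{elek,ff}. Complete skew fields are known to contain free fields \cite{chi,ffs}, and generic elements of a deformed field provide further examples \cite{eig}. Our generators are prescribed and far from generic: they lie in a ring of transcendence degree two and satisfy algebraic differential equations.

The proof has three steps. In Section 3 we sum the product in closed form. This uses the known relation between the brackets and Jacobi polynomials (see \cite{kp}), and it turns each form into an infinite matrix of algebraic functions. Changing the sign of one square root alters that matrix in one row and one column, and the new column begins with the Eichler integral. In Section 4 we prove that these columns are independent over the whole deformed field. This rests on the Eichler--Shimura theorem, through an argument of Ostrowski--Kolchin type; related independence results are in \cite{mat}. In Section 5 we conclude with linear pencils. The idea of recognizing a free field through finite rank perturbations goes back to Connes' Fredholm module for the free group, as used by Linnell \cite{lin} and by Duchamp and Reutenauer \cite{dr}. Our treatment of pencils adapts that of Mai, Speicher and Yin \cite{msy}.

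Two limits should be stated. We use Fourier expansions, so the case of cocompact groups remains open. Also, our results are algebraic, and they do not settle the question of $C^*$-algebraic strictness raised in \cite{bty}.

\section{Prerequisites}

\subsection{The Rankin--Cohen deformation}

Let $\Gamma\subset SL_2(\mathbb R)$ be discrete, of finite covolume and not cocompact. The brackets are $SL_2(\mathbb R)$-covariant, so after a conjugation we may assume that $\Gamma$ contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $M_k$ be the space of modular forms of weight $k$ that are holomorphic on the upper half-plane and at all cusps. The ring $M=\bigoplus_{k\ge0}M_k$ is a finitely generated domain, and $M_0=\C$. Each form has an expansion $f=\sum_{n\ge0}a_nq^n$ with $q=e^{2\pi iz}$. Put $D=q\,d/dq$. For $f\in M_k$ and $g\in M_l$,
\[
[f,g]_j=\sum_{r+s=j}(-1)^r\binom{j+k-1}{s}\binom{j+l-1}{r}D^rf\,D^sg\ \in M_{k+l+2j}.
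\]
The formula $f\star g=\sum_j[f,g]_j$ makes $\hM=\prod_{k\ge0}M_k$ an associative algebra. The usual factor $\hbar^j$ can be read off from the weight, so we omit it.

The weight filtration of $\hM$ is complete, and its associated graded ring is $M$. Hence $\hM$ is a left and right Noetherian domain. We write $\cD$ for its division ring of fractions, and we put $V=\bigoplus_{k\ge2}M_k\subset\cD$.

\subsection{The free field}

An $N\times N$ matrix over the free algebra $\C\langle x_1,\dots,x_r\rangle$ is {\em full} if it is not the product of an $N\times(N-1)$ and an $(N-1)\times N$ matrix. The {\em free field} is the division ring generated by the free algebra in which every full matrix is invertible \cite{ami,cohn}. A {\em pencil} is a matrix $A=A_0+\sum_{i=1}^rA_ix_i$ with the $A_i$ complex.

Let $X_1,\dots,X_r$ be elements of a division algebra over $\C$, and let $\cD_X$ be the division subalgebra they generate. We say that they {\em generate the free field} if $x_i\mapsto X_i$ extends to an isomorphism of the free field onto $\cD_X$. In that case they satisfy no nontrivial polynomial identity and no nontrivial rational identity. We use two standard facts; see \cite[Chapters 3, 5 and 7]{cohn} and \cite{msy}.
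\begin{enumerate}
\item[(F1)] The $X_i$ generate the free field if and only if $B(X)$ is invertible over $\cD_X$ for every full square pencil $B$.
\item[(F2)] An $N\times N$ matrix with an $s\times t$ block of zeros, where $s+t>N$, is not full.
\end{enumerate}

\begin{lem}\label{criterion}
Suppose that $X_1,\dots,X_r$ have the following property.
\begin{quote}
Let $A$ be an $m\times d$ pencil. Let $\ell$ be a nonzero row over $\cD_X$, and let $w$ be a column over $\cD_X$ with $\C$-linearly independent entries. If $\ell A(X)=0$ and $A(X)w=0$, then there is a nonzero row $\lambda\in\C^m$ with $\lambda A_i=0$ for $1\le i\le r$.
\end{quote}
Then the $X_i$ generate the free field.
\end{lem}

\pf Otherwise, by (F1), there are a full $N\times N$ pencil $B$ and a column $w'\ne0$ with $B(X)w'=0$. Let $U\subset\C^N$ be the smallest subspace with $w'\in U\otimes\cD_X$, and put $W=\sum_{i\ge0}B_iU$. In suitable bases $B$ has a zero block of size $(N-\dim W)\times\dim U$. By (F2), $\dim W\ge\dim U$.

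Choose bases of $U$ and $W$. Let $A$ be the induced pencil from $U$ to $W$, and let $w$ be the coordinate column of $w'$. The entries of $w$ are independent over $\C$, because $U$ is minimal. Since $A(X)w=0$, the rank of $A(X)$ is less than $\dim U\le\dim W$. So there is a row $\ell\ne0$ with $\ell A(X)=0$.

The hypothesis gives $\lambda\neq0$ with $\lambda A_i=0$ for $i\ge1$. Then $\lambda A_0w=\lambda A(X)w=0$, so $\lambda A_0=0$ as well. This contradicts the definition of $W$. \epf

\subsection{Eichler integrals}

For $f=\sum a_nq^n\in M_k$ with $k\ge2$, put
\[
I_f=\sum_{n\ge1}a_nn^{1-k}q^n .
\]
The group $\Gamma$ acts linearly on the connected domain
\[
\Omega=\{\omega=(\omega_1,\omega_2)\in\C^2:\ \omega_2\neq0,\ \operatorname{Im}(\omega_1/\omega_2)>0\}.
\]
We write $z=\omega_1/\omega_2$ and $h^\gamma=h\circ\gamma$. Define
\begin{equation}\label{J}
J_f=\omega_2^{k-2}\Big(I_f(z)+a_0\frac{(2\pi iz)^{k-1}}{(k-1)!}\Big).
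\end{equation}
Then $P_{f,\gamma}=J_f^\gamma-J_f$ is a homogeneous polynomial of degree $k-2$ in $\omega$. We need the injectivity part of Eichler--Shimura theory (see \cite[Chapter 8]{shi}):
\begin{enumerate}
\item[(ES)] If one homogeneous polynomial $P$ of degree $k-2$ satisfies $P_{f,\gamma}=P^\gamma-P$ for all $\gamma\in\Gamma$, then $f=0$.
\end{enumerate}
This includes Eisenstein series. Indeed, $(J_f-P)(z,1)$ is then invariant of weight $2-k\le0$, and its $(k-1)$-st derivative is $f$. So it is holomorphic at the cusps, hence constant, and $f=0$.

\section{A closed formula for the product}

\subsection{Skew Laurent series}

Let $L=\C((\sigma^{-1/2}))$, with the degree normalized by $\deg\sigma^{1/2}=1$. Let $\theta$ be the automorphism $\sigma\mapsto\sigma+1$, with $\theta(\sigma^{1/2})=\sigma^{1/2}(1+1/\sigma)^{1/2}$. Form the division ring of skew Laurent series
\[
\cE=L((T)),\qquad T\lambda=\theta(\lambda)T\quad(\lambda\in L).
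\]
Let $\cR\subset\cE$ be the subring of series $E=\sum_{n\ge0}\lambda_nT^n$ for which $\deg\lambda_n$ is bounded above. For $E\neq0$ put $\deg E=\max_n\deg\lambda_n$. The {\em symbol} of $E$ is $\sum s_nq^n\in\C[[q]]$, where $s_n$ is the coefficient of $\sigma^{(\deg E)/2}$ in $\lambda_n$.

The automorphism $\theta$ preserves degrees and leading coefficients. Therefore degrees add and symbols multiply in $\cR$, and neither changes if the powers of $T$ are written on the left. If a finite sum of nonzero elements of $\cR$ vanishes, then the symbols of its terms of highest degree add up to zero.

\subsection{The Rankin--Cohen product}

For $c\in\Z$ put $v_c=\theta^c(\sigma^{1/2})$, so that $v_c^2=\sigma+c$. For $f=\sum a_nq^n\in M_k$ define
\begin{equation}\label{rho}
\rho(f)=\sum_{n\ge0}a_n\phi_{k,n}T^n,\qquad
\phi_{k,n}=\frac{(v_0+v_n)^{1-k}}{2v_0}.
\end{equation}
Since $\deg\phi_{k,n}=-k$, the map $\rho$ extends to $\hM$, the sums over $k$ converging in $L$.

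\begin{prop}\label{model}
The map $\rho:(\hM,\star)\to\cR$ is an injective homomorphism of algebras. If the lowest weight component of $F\in\hM$ is $f\in M_k$, then $\rho(F)$ has degree $-k$, and its symbol is a nonzero multiple of $f$.
\end{prop}

\pf The leading term of $\phi_{k,n}$ is $2^{-k}\sigma^{-k/2}$. This gives the last assertion, and injectivity.

Give $q^a$ the weight $k$ and $q^b$ the weight $l$, and put $m=a+b$. Then $[q^a,q^b]_j=p_jq^m$, where
\[
p_j=\sum_{r+s=j}\binom{j+k-1}{s}\binom{j+l-1}{r}(-a)^rb^s .
\]
To prove multiplicativity it suffices to show that
\begin{equation}\label{mult}
\phi_{k,a}\,\theta^a(\phi_{l,b})=\sum_{j\ge0}p_j\,\phi_{k+l+2j,\,m}.
\end{equation}
For $m>0$ we have $p_j=m^jP_j^{(k-1,l-1)}\big((b-a)/m\big)$, where $P_j^{(\alpha,\beta)}$ is the Jacobi polynomial. Jacobi's generating function \cite[\S4.4]{sze} gives
\begin{equation}\label{jacobi}
\sum_{j\ge0}p_jt^j=\frac1R\Big(\frac{1-mt+R}2\Big)^{1-k}\Big(\frac{1+mt+R}2\Big)^{1-l},
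\end{equation}
where $R$ is the power series with constant term $1$ and $R^2=(1-mt)^2+4at$. For $m=0$ both sides of (\ref{jacobi}) equal $1$.

Put $x=v_0+v_m$ and $t=x^{-2}$. Since $v_m-v_0=m/x$, we have
\[
2v_0=x(1-mt),\qquad 2v_m=x(1+mt).
\]
Moreover $(2v_a)^2=4v_0^2+4a=x^2R^2$, and comparison of leading terms gives $2v_a=xR$. By (\ref{jacobi}),
\[
\phi_{k,a}\,\theta^a(\phi_{l,b})
=\frac{(v_0+v_a)^{1-k}(v_a+v_m)^{1-l}}{4v_0v_a}
=\frac{x^{1-k-l}}{2v_0}\sum_{j\ge0}p_jx^{-2j}.
\]
This is (\ref{mult}). \epf

By the universal property of Ore fractions, $\rho$ extends to an embedding $\cD\to\cE$. From now on we regard $\cD$ as a subring of $\cE$.

\subsection{A Galois conjugation}

Let $K=\C(v_c:c\in\Z)\subset L$. It is stable under $\theta^{\pm1}$, so $K((T))$ is a division subring of $\cE$. By (\ref{rho}) it contains every modular form. The polynomials $\sigma+c$ are independent modulo squares in $\C(\sigma)$. Hence $K$ has an automorphism $\tau$ over $\C(\sigma)$ with
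\[
\tau(v_0)=-v_0,\qquad \tau(v_c)=v_c\quad(c\ne0).
\]

Since $\tau$ does not commute with $\theta$, we pass to a larger ring on which it acts. Let $\cU$ be the ring of $\Z\times\Z$ matrices over the commutative field $K$ that have only finitely many nonzero diagonals below the main one. Each entry of a product in $\cU$ is a finite sum, so $\tau$ acts entrywise as a $\C$-algebra automorphism of $\cU$. The formula
\[
E=\sum_n\lambda_nT^n\ \longmapsto\ (E_{c,c'}),\qquad E_{c,c'}=\theta^c(\lambda_{c'-c}),
\]
embeds $K((T))$ as a subring of $\cU$.

We identify a column $(\xi_c)$, with $\xi_c=0$ for $c\gg0$, with the element $\sum_nT^n\xi_{-n}$ of $K((T))$. This identification has the following properties.
\begin{itemize}
\item The column $e$ with a single entry $1$, in position $0$, corresponds to $1$.
\item Applying the matrix of $E$ to a column is left multiplication by $E$.
\item Multiplying the entries of a column by $\lambda\in K$ is right multiplication by $\lambda$.
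\end{itemize}

\begin{prop}\label{flip}
Let $f\in M_k$ be nonzero, with $k\ge2$, and let $X\in\cU$ be its matrix. There are a column $\xi$ and a row $\eta$ such that
\[
\tau(X)-X=\xi\,e^{t}+e\,\eta .
\]
The column $\xi$ belongs to $\cR$, it has degree $k-2$, and its symbol is a nonzero multiple of $I_f$.
\end{prop}

\pf The matrix $X$ is upper triangular, with entries
\[
X_{c,c'}=a_{c'-c}\,\frac{(v_c+v_{c'})^{1-k}}{2v_c}\qquad(c\le c').
\]
So $\tau$ changes only row $0$ and column $0$. Let $\eta$ be row $0$ of $\tau(X)-X$, and let $\xi$ be the part of column $0$ above the diagonal. For $n\ge1$ we have $v_{-n}-v_0=-n/(v_{-n}+v_0)$. Therefore
\[
\xi_{-n}=\frac{a_n}{2v_{-n}}\Big((-n)^{1-k}(v_{-n}+v_0)^{k-1}-(v_{-n}+v_0)^{1-k}\Big).
\]
As $k\ge2$, the first term in the bracket has the higher degree, and
\[
\xi_{-n}=(-1)^{k-1}2^{k-2}\,a_nn^{1-k}\,\sigma^{(k-2)/2}+\text{terms of lower degree}.
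\]
Finally $I_f\ne0$, because $f$ is not constant. \epf

\section{Independence of Eichler integrals}

Throughout this section $f_1,\dots,f_r$ are linearly independent modular forms of weights $k_i\ge2$. We write $I_i$, $J_i$ and $P_{i,\gamma}$ for the objects attached to $f_i$ in Section 2.3.

\subsection{The commutative case}

Let $\cF$ be the field of $\Gamma$-invariant meromorphic functions on $\Omega$. It contains $\omega_2^{-k}g(z)$ for every $g\in M_k$.

\begin{lem}\label{comm}
The coordinates $\omega_1,\omega_2$ are algebraically independent over $\cF$. The functions $1,J_1,\dots,J_r$ are linearly independent over $\cF(\omega_1,\omega_2)$.
\end{lem}

\pf By Borel's density theorem, $\Gamma$ is Zariski dense in $SL_2(\C)$. So each orbit in $\Omega$ is Zariski dense in $\C^2$. Suppose that a nonzero polynomial over $\cF$ vanishes at $(\omega_1,\omega_2)$. Evaluate its coefficients at a point where they are defined and not all zero. The resulting complex polynomial vanishes on the orbit of that point, which is impossible. This proves the first assertion.

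Suppose now that
\[
\sum_{i\in S}h_iJ_i=H,\qquad h_i,H\in\cF(\omega),\quad h_i\neq0,
\]
with $S$ nonempty and as small as possible. Normalize so that $h_{i_0}=1$ for some $i_0\in S$. Applying $\gamma\in\Gamma$ and subtracting gives
\[
\sum_{i\in S}(h_i^\gamma-h_i)J_i=H^\gamma-H-\sum_{i\in S}h_i^\gamma P_{i,\gamma}\ \in\cF(\omega).
\]
The left side has no term with $i=i_0$. By minimality $h_i^\gamma=h_i$ for all $i$ and $\gamma$. Hence $h_i\in\cF$, and
\begin{equation}\label{cob}
H^\gamma-H=\sum_{i\in S}h_iP_{i,\gamma}\ \in\cF[\omega].
\end{equation}

It follows that the reduced denominator of $H$ spans a $\Gamma$-stable line in $\cF[\omega]$. The space of forms of degree $m>0$ is absolutely irreducible and has dimension greater than one, so it contains no such line. Thus the denominator is constant, and $H\in\cF[\omega]$.

Take the component of degree $k_{i_0}-2$ in (\ref{cob}). Apply to its coefficients a $\C$-linear map $\chi:\cF\to\C$ with $\chi(1)=1$. We find that the cocycle of the form
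\[
\sum_{i\in S,\ k_i=k_{i_0}}\chi(h_i)f_i
\]
is a coboundary. This form is nonzero, since the coefficient of $f_{i_0}$ is $1$. That contradicts (ES). \epf

\subsection{The noncommutative case}

\begin{prop}\label{indep}
Put $\xi_0=1$. For $1\le i\le r$, let $\xi_i\in\cR$ have degree $k_i-2$ and symbol a nonzero multiple of $I_i$. Then the linear map
\[
\bigoplus_{i=0}^r\cD\otimes_\C L\longrightarrow\cE
\]
which sends $d\otimes\lambda$ in the $i$-th summand to $d\,\xi_i\,\lambda$ is injective.
\end{prop}

\pf Put $k_0=2$ and $I_0=1$. A finite dimensional subspace of $L$ has a basis $\lambda_j$ whose degrees $m_j$ are distinct. So a nonzero element of the kernel gives a relation
\[
\sum_{i,j}d_{ij}\,\xi_i\,\lambda_j=0,
\]
with $d_{ij}\in\cD$ not all zero. After multiplying on the left by a common denominator, we may assume that $d_{ij}\in\hM$.

By Proposition \ref{model}, each nonzero term has degree $-w_{ij}+k_i-2+m_j$ and symbol $g_{ij}I_i$. Here $g_{ij}$ is a nonzero modular form of some weight $w_{ij}$. Let $N$ be the highest degree, and let $S$ be the set of pairs $(i,j)$ attaining it. Then $\sum_Sg_{ij}I_i=0$. All these $q$-series converge on the upper half-plane. Multiplying by $\omega_2^N$, we obtain on $\Omega$
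\[
\sum_{i=0}^r\Big(\sum_{j:\,(i,j)\in S}\big(\omega_2^{-w_{ij}}g_{ij}\big)\,\omega_2^{m_j}\Big)\,\omega_2^{k_i-2}I_i=0 .
\]
Each inner sum is a Laurent polynomial in $\omega_2$ with coefficients in $\cF$. Its exponents $m_j$ are distinct, so by the first part of Lemma \ref{comm} it is nonzero whenever it is nonempty. For $i\ge1$, formula (\ref{J}) shows that $\omega_2^{k_i-2}I_i$ differs from $J_i$ by an element of $\C(\omega)$. We have therefore found a nontrivial linear relation among $1,J_1,\dots,J_r$ over $\cF(\omega)$. This contradicts Lemma \ref{comm}. \epf

\section{Free fields of modular forms}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\Gamma$ be a Fuchsian group of finite covolume with a cusp. Any linearly independent holomorphic modular forms $f_1,\dots,f_r$ on $\Gamma$, of weights at least two, generate the free field in $\cD$.
\end{thm}

\pf Put $X_i=\rho(f_i)$. The division algebra $\cD_X$ lies in $\cD\cap K((T))$, so its elements are matrices in $\cU$. We verify the hypothesis of Lemma \ref{criterion}. Let $A$, $\ell=(\ell_p)$ and $w=(w_s)$ be as in that lemma.

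Applying the automorphism $\tau$ of $\cU$ to $A(X)w=0$ gives $A(\tau X)\,\tau(w)=0$. Since also $\ell A(X)=0$, we get
\[
\ell\,\big(A(\tau X)-A(X)\big)\,\tau(w)=0 .
\]
By Proposition \ref{flip} we can write $\tau(X_i)-X_i=\xi_ie^t+e\eta_i$. So the following identity holds in $\cU$:
\begin{equation}\label{key}
\sum_{i=1}^r\sum_{p,s}(A_i)_{ps}\;\ell_p\,(\xi_ie^t+e\,\eta_i)\,\tau(w_s)=0 .
\end{equation}

Write $w_s=\sum_cw_{s,c}T^c$. Then $w_{s,c}$ is the $(0,c)$ entry of the matrix of $w_s$. Take column $c$ of (\ref{key}) and read it as an element of $\cE$. This gives
\[
\sum_{i=1}^r\sum_{p,s}(A_i)_{ps}\;\ell_p\,\xi_i\,\tau(w_{s,c})+\sum_p\ell_p\,\mu_{p,c}=0
\]
for certain $\mu_{p,c}\in K$. By Proposition \ref{indep}, for every $i\ge1$ and every $c$,
\[
\sum_{p,s}(A_i)_{ps}\;\ell_p\otimes\tau(w_{s,c})=0\qquad\text{in }\cD\otimes_\C L .
\]

Choose a $\C$-linear map $\chi:\cD\to\C$ for which the row $\lambda=(\chi(\ell_p))_p$ is nonzero. Apply $\chi$ to the first tensor factor, and then apply $\tau^{-1}$. We obtain $\sum_s(\lambda A_i)_s\,w_{s,c}=0$ for all $c$, that is,
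\[
\sum_s(\lambda A_i)_s\,w_s=0 .
\]
The $w_s$ are linearly independent over $\C$, so $\lambda A_i=0$ for all $i\ge1$. Lemma \ref{criterion} now applies. \epf

An invertible linear change of variables is an automorphism of the free field, and any subset of the variables generates a free field. So the theorem holds for any linearly independent elements of $V$, homogeneous or not.

\subsection{Consequences}

The first consequence involves no fractions.

\begin{cor}\label{tensor}
The homomorphism from the tensor algebra
\[
T(V)\longrightarrow\hM,\qquad f_1\otimes\dots\otimes f_m\longmapsto f_1\star\dots\star f_m,
\]
is injective.
\end{cor}

In particular, an iterated product of nonzero elements of $V$ determines the number of its factors, their order, and each factor up to a scalar.

The next consequence answers the algebraic question of the introduction.

\begin{cor}\label{nogo}
Let $B\subset\cD$ be a subalgebra of finite Gelfand--Kirillov dimension. The division ring generated by $B$ meets $V$ in a space of dimension at most one.
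\end{cor}

\pf We use the following results of Elek \cite{elek}. A domain of finite Gelfand--Kirillov dimension is an Ore domain whose division ring of fractions is amenable. A division subalgebra of an amenable division algebra is amenable. The free field on two generators over $\C$ is not amenable. By Theorem \ref{main}, two independent elements of $V$ would generate such a free field. \epf

Finally, let $\mathcal M$ be the ring of modular forms of all levels, and let $\mathcal V$ be its part of weight at least two. The group $G=GL_2^+(\mathbb Q)$ acts on $\mathcal M$ by the slash operators normalized with $(\det)^{k/2}$. This action commutes with all the brackets. The Connes--Moscovici deformation of the discrete modular Hecke algebra $\mathcal M\rtimes G$ is the crossed product of $\star$ with $G$ \cite{cm}.

\begin{cor}\label{hecke}
In the deformation of $\mathcal M\rtimes G$, the subalgebra generated by $\mathcal V$ and $G$ is the crossed product $T(\mathcal V)\rtimes G$.
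\end{cor}

\pf Any finite set of forms lies on one principal congruence subgroup. So by Corollary \ref{tensor}, the map from $T(\mathcal V)$ to the deformation of $\mathcal M$ is injective. It is $G$-equivariant, and it remains injective after forming crossed products. \epf

\section{The Cohen--Manin--Zagier deformations}

In this section all weights are even, and $\hM$ denotes $\prod_kM_{2k}$. Fix $\kappa\in\C$. Consider formal pseudodifferential operators with the rule $\partial g=g\partial+Dg$, and write $(a)_j=a(a+1)\cdots(a+j-1)$. Put $\Psi^\kappa(1)=1$, and for $f\in M_{2k}$ with $k\ge1$ put
\[
\Psi^\kappa(f)=\sum_{j\ge0}(-1)^j\frac{(k)_j\,(k+1-\kappa)_j}{j!\,(2k)_j}\,D^jf\;\partial^{-k-j}.
\]
Cohen, Manin and Zagier \cite{cmz} proved that $\Psi^\kappa(\hM)$ is closed under composition. The induced product on $\hM$ has the form
\[
f\star_\kappa g=\sum_jt^\kappa_j(k,l)\,[f,g]_j,\qquad t_0^\kappa=1 .
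\]
As before, $(\hM,\star_\kappa)$ is a Noetherian domain. Let $\cD^\kappa$ be its division ring of fractions.

\begin{thm}\label{kappa}
Let $f_1,\dots,f_r$ be linearly independent modular forms of weights $2k_i\ge2$. If $\kappa\in\Z$, assume that $k_i>|\kappa-1|$ for all $i$. Then the $f_i$ generate the free field in $\cD^\kappa$.
\end{thm}

\pf Sections 4 and 5 use only the statements of Propositions \ref{model} and \ref{flip}. It is enough to establish these for a new choice of $\rho$, $K$ and $\tau$.

The substitution $q\mapsto T$, $\partial\mapsto-\sigma$ respects the commutation rule. Let $\rho$ be its composition with $\Psi^\kappa$. This is a homomorphism into $\cR$. For $f=\sum a_nq^n\in M_{2k}$ put $b=k-1+\kappa$ and $b'=k+1-\kappa$. Then
\[
\rho(f)=\sum_{n\ge0}a_nT^n\psi_{k,n}(\sigma),\qquad
\psi_{k,n}(\sigma)=(-\sigma)^{-k}\,{}_2F_1(k,b';2k;n/\sigma).
\]
So $\rho(f)$ has degree $-2k$ and symbol $(-1)^kf$, and Proposition \ref{model} holds. The $(c,c')$ entry of its matrix is $a_n\psi_{k,n}(\sigma+c')$, where $n=c'-c$.

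The function $\psi_{k,0}$ is rational. For $n\ge1$, the function $\psi_{k,n}$ is holomorphic outside the segment $[0,n]$, including at infinity. It continues analytically along every path avoiding $0$ and $n$. When $\operatorname{Re}b>0$ and $\operatorname{Re}b'>0$, Euler's integral gives
\[
\psi_{k,n}(\sigma)=\frac{n^{1-2k}}{(k-1)!\,\mathrm B(b,b')}\;\frac{d^{k-1}}{d\sigma^{k-1}}\int_0^n\frac{y^{b'-1}(n-y)^{b-1}}{y-\sigma}\,dy,
\]
where $\mathrm B$ is the beta function. The jump of this Cauchy integral across $(0,n)$ is $2\pi i$ times its density. Start in the upper half-plane and go once counterclockwise around $\sigma=0$. Since $b+b'=2k$, this adds to $\psi_{k,n}$ the function
\begin{equation}\label{var}
-\frac{2\pi i\,e^{-i\pi(b-1)}}{(k-1)!\,\mathrm B(b,b')}\;n^{1-2k}\,
\frac{d^{k-1}}{d\sigma^{k-1}}\Big(\sigma^{2k-2}(1-n/\sigma)^{b-1}\Big).
\end{equation}
Both the increment and (\ref{var}) are entire in $\kappa$, so the formula holds for all $\kappa$. In the same way, going around $\sigma=n$ adds a constant multiple of (\ref{var}).

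Let $K$ be the field of meromorphic functions on the upper half-plane generated by $\sigma$, all $\psi_{k,n}(\sigma+c)$, and all $(1+c/\sigma)^\kappa$, where $c\in\Z$. Each generator is meromorphic at infinity, so $K\subset L$. The field $K$ is stable under $\theta^{\pm1}$. Let $\tau$ be analytic continuation along a small loop around $0$. It multiplies $(1+c/\sigma)^\kappa$ by a constant, and (\ref{var}) lies in $K$. So $\tau$ is an automorphism of $K$.

The $(c,c')$ entry of $\rho(f)$ can branch only at $\sigma=-c$ and $\sigma=-c'$. Thus $\tau$ changes only row $0$ and column $0$. For $n\ge1$, the change in the entry $(-n,0)$ is $a_n$ times (\ref{var}). It has the form
\[
C\,a_nn^{1-2k}\sigma^{k-1}+\text{terms of lower degree},
\]
where $C$ does not depend on $n$. We have $C\neq0$ exactly when $1/\mathrm B(b,b')\ne0$, that is, when neither $b$ nor $b'$ is an integer $\le0$. This is our hypothesis on the weight. So the column $\xi$ has degree $2k-2$ and symbol $CI_f$, and Proposition \ref{flip} holds for each $f_i$. \epf

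\section{Where relations occur}

\subsection{Exceptional weights}

The restriction on the weights in Theorem \ref{main} is necessary. For $f\in M_1$, formula (\ref{rho}) reads $\rho(f)=(2v_0)^{-1}f(T)$, where $f(T)$ is the Fourier series with $T$ in place of $q$. Hence any three forms of weight one, with $g\neq0$, satisfy
\begin{equation}\label{triple}
f\star g^{-1}\star h=h\star g^{-1}\star f\qquad\text{in }\cD .
\end{equation}
This identity fails for three free generators, and congruence subgroups of large level have three independent forms of weight one.

The hypothesis in Theorem \ref{kappa} cannot be dropped either. For $\kappa=k+1$ and $f\in M_{2k}$ we have $\Psi^\kappa(f)=f\partial^{-k}$, so (\ref{triple}) holds in weight $2k$.

\subsection{The completed algebra}

Theorem \ref{main} concerns the modular forms themselves. The situation changes if we add corrections of higher weight to the generators.

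\begin{prop}\label{onerel}
For $\Gamma=SL_2(\Z)$ there are elements $P=E_4+\cdots$ and $Q=E_6+\cdots$ of $\hM$ such that
\[
P\star Q-Q\star P=4\,(Q\star Q-P\star P\star P).
\]
The algebra $\hM$ is the quotient of $\C\langle\langle P,Q\rangle\rangle$ by the closed ideal generated by this relation.
\end{prop}

\pf Write $M=\C[x,y]$ with $x=E_4$ and $y=E_6$, and put $h=x^3-y^2$. The leading term of a $\star$-commutator is $2[\ ,\ ]_1$, which is a biderivation. Ramanujan's equations give $2[x,y]_1=-4h$. So for $P=x$ and $Q=y$ the element
\[
R=P\star Q-Q\star P+4\,(P^{\star3}-Q^{\star2})
\]
has no components of weight less than $14$.

Suppose inductively that $R$ begins in weight $w\ge14$. Replace $P$ by $P+a$ and $Q$ by $Q+b$, where $a\in M_{w-8}$ and $b\in M_{w-6}$. The components of $R$ of lower weight stay zero. The component of weight $w$ changes by $4\Lambda(W)$, where
\[
W=a\partial_x+b\partial_y,\qquad \Lambda(W)=W(h)-h\operatorname{div}W .
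\]
We claim that $\Lambda$ maps onto $M_w$. Any $g\in M_w$ lies in the ideal $(x^2,y)$, so $g=W(h)$ for some $W$. Then $\Lambda(W)=g-uh$ with $u\in M_{w-12}$. If $w=14$, then $u=0$, since $M_2=0$. If $w>14$, the remaining term is also in the image, because
\[
\Lambda\big(u\,(4x\partial_x+6y\partial_y)\big)=(14-w)\,uh .
\]
This proves the claim. So we can remove the components of $R$ one weight at a time, and the corrections converge in $\hM$.

Give $P$ and $Q$ the weights $4$ and $6$ in the presented algebra. They commute in its associated graded ring, so that ring is spanned by the monomials $P^iQ^j$. These map to a basis of $M$. The map to $\hM$ is therefore an isomorphism on associated graded rings, and by completeness it is an isomorphism. \epf

\begin{rmk}
{\rm The algebra $\hM$ of level one thus has two sets of topological generators with the same leading terms. The series $P,Q$ satisfy a cubic relation. The Eisenstein series $E_4,E_6$ satisfy no polynomial or rational relation at all.}
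\end{rmk}

\end{document}
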